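\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\D}{\mathbb D}
\newcommand{\Sone}{{\mathbb S^1}}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\bw}{\bar w}
\newcommand{\dhyp}{d_{\mathbb H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{Weil--Petersson circle homeomorphisms and anti-holomorphic energy:\\ a short proof of the Martin--Yao theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
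\begin{document}
\maketitle

\begin{abstract}
Martin and Yao proved that the hyperbolic anti-holomorphic energy
\[
 \E_2(h)=\int_\D\frac{|h_{\bw}|^2}{(1-|h|^2)^2}\,dA
\]
has exactly one minimiser among the monotone Sobolev extensions of a Weil--Petersson circle homeomorphism, and that this minimiser is a quasiconformal, asymptotically conformal harmonic diffeomorphism. We give a short proof. The energy is a weighted sum of the Euclidean energies of the powers $h^n$, and Hardy's inequality, applied term by term, leads to both existence and uniqueness. A single isoperimetric argument then shows that the Jacobian is positive and that
\[
 1-\|\mu_h\|_\infty^2\geq e^{-4\E_2(h)/\pi}.
\]
This improves a doubly exponential bound, and the competitors need be neither monotone nor continuous. Two complements treat the Schoen conjecture and the boundary values of maps with integrable distortion.
\end{abstract}

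\section{Introduction}
Give the unit disk $\D$ the metric $\eta|dz|^2$ of curvature $-4$, where
\[
 \eta(z)=(1-|z|^2)^{-2},\qquad dA_\eta=\eta\,dA .
\]
How far a map of $\D$ is from being conformal can be measured by either of the M\"obius invariant integrals
\[
 \E_2(h)=\int_\D\eta(h)|h_{\bw}|^2\,dA,\qquad
 \I_2(F)=\int_\D\frac{|\mu_F|^2}{1-|\mu_F|^2}\,dA_\eta ,\qquad \mu_F=\frac{F_{\bar z}}{F_z}.
\]
For a quasiconformal self-map $F$, a change of variables gives $\E_2(F^{-1})=\I_2(F)$. An orientation-preserving homeomorphism $\beta$ of $\Sone$ is called \emph{Weil--Petersson} when $\beta^{-1}$ has a quasiconformal extension $F_0$ with $\mu_{F_0}\in L^2(dA_\eta)$. The map $g=F_0^{-1}$ is then a quasiconformal extension of $\beta$ with $\E_2(g)<\infty$. We call such a map a \emph{barrier}.

The purpose of this paper is to give a simpler proof of the principal result of Martin and Yao \cite[Theorem A]{MY}, which solves the minimisation problem for $\E_2$ with these boundary values.

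\subsection{Main results}
We minimise over the class
\[
 \A_\beta=\bigl\{h\in W^{1,2}(\D,\mathbb C):\ h\text{ has trace }\beta,\ \ |h|<1\text{ a.e.},\ \ \E_2(h)<\infty\bigr\}.
\]
The class $\mathcal M_\beta$ of \cite[Section 2.5]{MY} consists of those $h\in\A_\beta$ which are continuous surjections of $\overline\D$ with connected fibres, $h(\D)\subset\D$ and $J_h\geq0$. Both classes contain every barrier.

\begin{mainthm}[The minimiser for Weil--Petersson data]\label{thm-A}
Let $\beta$ be Weil--Petersson. Then $\E_2$ has exactly one minimiser $h_\beta$ in $\A_\beta$. It is a homeomorphism of $\overline\D$, and is therefore also the only minimiser in $\mathcal M_\beta$. In $\D$ it is a real analytic harmonic diffeomorphism, and $|\mu_{h_\beta}(w)|\to0$ as $|w|\to1$. If $F_0$ is any quasiconformal extension of $\beta^{-1}$ with $E_0=\I_2(F_0)<\infty$, then
\begin{equation}\label{main-bound}
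 1-\|\mu_{h_\beta}\|_\infty^2\geq e^{-4E_0/\pi},\qquad K(h_\beta)\leq4e^{4E_0/\pi}.
\end{equation}
\end{mainthm}

Martin and Yao prove this in $\mathcal M_\beta$, with the right sides of \eqref{main-bound} replaced by $\frac12e^{-8B_0E_0/\pi}$ and $8e^{8B_0E_0/\pi}$, where $B_0=\frac{64}{9\pi}(\pi+2E_0)e^{8\pi(\pi+2E_0)}$. Since $B_0>1$, Theorem~\ref{thm-A} contains their statement.

Their proof obtains a minimiser from a compactness theory for monotone maps, including their NoHairs theorem. It proves regularity and injectivity by harmonic replacement on prime-end cells, using Jost's univalence theorem and the Lewy theorem for curved metrics. The dilatation is then bounded by Yau's Schwarz lemma and a heat kernel comparison, and uniqueness is taken from Li and Tam \cite{LiTam}. Earlier, Diaf, Markovi\'c and Mesbah \cite{DMM} had proved minimality among smooth quasiconformal competitors with controlled derivatives. They start from Markovi\'c's solution of the Schoen conjecture \cite{Markovic} and approximate by closed surfaces. Our proof of Theorem~\ref{thm-A} uses none of these results. For previous work on $\E_2$ in universal Teichm\"uller theory, see Yamada \cite[Section 4.6]{Yamada}.

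We add short proofs of two further results of \cite{MY}. Neither is needed for Theorem~\ref{thm-A}. Write $\dhyp$ for the hyperbolic distance of curvature $-1$.

\begin{mainthm}[Quasisymmetric data]\label{thm-B}
Let $g$ be a $K$-quasiconformal self-map of $\D$ with boundary values $\beta$. Then $\beta$ has exactly one quasiconformal harmonic extension $h$. It is a real analytic diffeomorphism, and
\[
 \sup_\D\dhyp(h,g)\leq29K^3,\qquad K(h)\leq\exp(10^4K^6).
\]
If Weil--Petersson homeomorphisms $\beta_j$ with uniformly quasiconformal extensions converge uniformly to $\beta$, then $h_{\beta_j}\to h$ uniformly on $\overline\D$ and smoothly on compact subsets of $\D$.
\end{mainthm}

This is the Schoen conjecture in the form of \cite[Theorem B]{MY}. Existence is due to Markovi\'c \cite{Markovic}, and other proofs were found by Benoist--Hulin \cite{BH} and Riestenberg--Smillie \cite{RS}. As in \cite{MY}, we quote uniqueness from \cite{LiTam}. The gradient estimate and the Ptolemy inequality, on which the displacement bound rests in \cite{RS,MY}, are replaced here by the convexity of the distance to a half-plane.

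\begin{mainthm}[Boundary values under integrable distortion]\label{thm-C}
Let $1\leq p<\infty$. Let $F$ be an orientation-preserving homeomorphism of $\overline\D$, of finite distortion in $\D$, with
\begin{equation}\label{p-energy}
 \int_\D\frac{|\mu_F|^p}{1-|\mu_F|^2}\,dA_\eta<\infty .
\end{equation}
Then $F|_\Sone$ has a quasiconformal extension whose Beltrami coefficient lies in $L^p(dA_\eta)$.
\end{mainthm}

This gives the identity $\mathcal T_p=T^p$ of \cite[Theorems C and E]{MY}, and includes the exponent $p=1$ left open there. Those theorems also contain statements which we do not reprove, on automatic extension to the boundary, on factorisation, and on the Beurling--Ahlfors extension and quasisymmetric ratios.

\subsection{Organisation and method}
Sections~\ref{minimiser} and~\ref{qc} contain the whole proof of Theorem~\ref{thm-A}. The starting point is Calabi's holomorphic isometric embedding $z\mapsto(z^n/\sqrt n)_{n\geq1}$ of the disk in $\ell^2$ \cite{Calabi}. It turns $\E_2$ into a quadratic functional, and Hardy's inequality then shows that any two competitors are close in an integral sense. This one estimate keeps a minimising sequence inside the disk, gives uniqueness, and forces the minimiser to be asymptotically isometric at the circle. The use of a spectral gap to construct harmonic maps is familiar from Ding--Wang \cite{DW}, where the hypothesis is on the tension field.

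We next count the zeros of $h_w$, as Schoen--Yau \cite{SY} and Sampson \cite{Sampson} do on closed surfaces. Finally we apply to $|\mu_h|^2$ the isoperimetric level set method, in the manner of Talenti \cite{Talenti} and of Ding's lemma in \cite{ChenLi}. Theorems~\ref{thm-B} and~\ref{thm-C} are proved in Sections~\ref{schoen} and~\ref{classes}.

\subsection{Normalisations and classical tools}
The distance of the metric $\eta|dz|^2$ is $d=\frac12\dhyp$, so that $d(0,z)=\operatorname{artanh}|z|$. We write $\D_r=\{|w|<r\}$, $K_h=(1+|\mu_h|)/(1-|\mu_h|)$ and $K(h)=\|K_h\|_\infty$. The operators $\nabla$ and $\Delta$ are Euclidean. For a complex function $u\in W^{1,2}(\D_r)$,
\begin{equation}\label{null}
 |\nabla u|^2=4|u_{\bw}|^2+2J_u,\qquad\text{and }\int_{\D_r}J_u\,dA\text{ depends only on the trace of }u .
\end{equation}
A smooth map into $\D$ is \emph{harmonic} if
\begin{equation}\label{harmonic}
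 h_{w\bw}+\frac{2\bar h}{1-|h|^2}\,h_wh_{\bw}=0 .
\end{equation}
Such maps are real analytic. We use the following classical facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F-morrey} \emph{Morrey's theorem} \cite{Morrey}. Suppose that $h\in W^{1,2}(\D_r)$ has relatively compact range in $\D$ and minimises $\int_{\D_r}\eta(h)|\nabla h|^2dA$ among all such maps with its trace. Then $h$ is smooth and harmonic.
\item\label{F-convex} If $h_1,h_2$ are harmonic, then $d(h_1,h_2)$ is subharmonic. A sequence of harmonic maps with $d(0,h_j)$ locally uniformly bounded has a subsequence converging smoothly on compact sets \cite{Cheng,SYbook}.
\item\label{F-bochner} If $h$ is harmonic, its Hopf differential $\Phi=\eta(h)h_w\overline{h_{\bw}}$ is holomorphic. Where $h_w\neq0$, the density $\lambda=\eta(h)|h_w|^2$ satisfies the Bochner identity \cite{SY,Sampson}
\[
 \Delta\log\lambda=8\lambda(1-|\mu_h|^2).
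\]
\item\label{F-iso} \emph{The isoperimetric inequality} \cite{BR}. If $\lambda>0$ is smooth and $\log\lambda$ is subharmonic in $\D$, then $4\pi\int_U\lambda\,dA\leq\bigl(\int_{\partial U}\sqrt\lambda\,ds\bigr)^2$ for every smooth Jordan domain $U\Subset\D$. Filling in holes and adding over components extends this to all smoothly bounded open sets $U\Subset\D$.
\item\label{F-qc} A sequence of $K$-quasiconformal self-maps of $\D$ has a subsequence converging uniformly on $\overline\D$ to another such map, provided that the maps fix $0$ or that their boundary values converge uniformly to a homeomorphism \cite{LV}.
\end{enumerate}

\section{Existence and uniqueness of the minimiser}\label{minimiser}
In this section and the next, $\beta$ is Weil--Petersson and $g=F_0^{-1}$ is a fixed barrier.

\subsection{The energy as a sum of squares}
If $h\in\A_\beta$, then $h$ is bounded, so each power $h^n$ lies in $W^{1,2}(\D)$ and has trace $\beta^n$. Since $\eta(z)=\sum_{n\geq1}n|z|^{2n-2}$,
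\begin{equation}\label{series}
 \eta(h)|h_{\bw}|^2=\sum_{n\geq1}\frac1n|(h^n)_{\bw}|^2,\qquad
 \eta(h)|\nabla h|^2=\sum_{n\geq1}\frac1n|\nabla(h^n)|^2 .
\end{equation}
The matching substitute for the squared distance is Calabi's diastasis. For $a,b\in\D$, the logarithmic series gives
\begin{equation}\label{diastasis}
 \delta(a,b):=\sum_{n\geq1}\frac{|a^n-b^n|^2}{n}
 =\log\frac{|1-a\bar b|^2}{(1-|a|^2)(1-|b|^2)}=2\log\cosh d(a,b).
\end{equation}

\begin{lemma}[Any two competitors are close]\label{close}
For all $h_1,h_2\in\A_\beta$,
\[
 \int_\D\delta(h_1,h_2)\,dA_\eta
 \leq\sum_{n\geq1}\frac1n\int_\D|\nabla(h_1^n-h_2^n)|^2\,dA
 \leq8\bigl(\E_2(h_1)+\E_2(h_2)\bigr).
\]
\end{lemma}
\begin{proof}
Every $u\in W^{1,2}_0(\D,\mathbb C)$ satisfies
\begin{equation}\label{hardy}
 \int_\D|u|^2\,dA_\eta\leq\int_\D|\nabla u|^2\,dA=4\int_\D|u_{\bw}|^2\,dA .
\end{equation}
The equality follows from \eqref{null}. The inequality is Hardy's, and it suffices to check it for real $u\in C_c^\infty(\D)$. The vector field $X=w/(1-|w|^2)$ has divergence $2\eta$, so
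\[
 0\leq\int_\D|\nabla u+uX|^2\,dA=\int_\D|\nabla u|^2\,dA-\int_\D(2-|w|^2)u^2\,dA_\eta .
\]
Now apply \eqref{hardy} to $u=h_1^n-h_2^n$, divide by $n$ and sum, using \eqref{series} and \eqref{diastasis}.
\end{proof}

\subsection{The direct method}
\begin{proposition}[Existence, harmonicity and uniqueness]\label{exists}
The energy $\E_2$ has exactly one minimiser in $\A_\beta$, and it is a harmonic map of $\D$ into $\D$.
\end{proposition}
\begin{proof}
\emph{Existence.} Take a minimising sequence $h_j$ and apply Lemma~\ref{close} to $g$ and $h_j$. The term $n=1$ bounds $h_j$ in $W^{1,2}(\D)$. A subsequence therefore converges weakly and almost everywhere to a map $h$ with trace $\beta$. By Fatou's lemma $\liminf_j\delta(g,h_j)$ is finite almost everywhere, so $|h|<1$ almost everywhere. For fixed $n$ the powers $h_j^n$ are bounded in $W^{1,2}(\D)$, and hence converge weakly to $h^n$. Lower semicontinuity of the integral of each term in \eqref{series} gives $\E_2(h)\leq\liminf_j\E_2(h_j)$.

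\emph{Harmonicity.} Let $h$ be any minimiser. The function $\eta(g)|\nabla g|^2$ is locally integrable, so by \eqref{series} and Lemma~\ref{close} the same is true of $\eta(h)|\nabla h|^2$. For almost every $r<1$, the restriction of $h$ to $\partial\D_r$ is thus an absolutely continuous curve of finite hyperbolic length. Fix such an $r$, and choose $s\in(0,1)$ with $|h|\leq s$ on $\partial\D_r$.

Let $v\in W^{1,2}(\D_r)$ have relatively compact range in $\D$ and the same trace as $h$. Apply \eqref{null} to $v^n$ and $h^n$ and sum as in \eqref{series}. This gives
\begin{equation}\label{local-min}
 \int_{\D_r}\bigl(\eta(v)|\nabla v|^2-\eta(h)|\nabla h|^2\bigr)dA
 =4\int_{\D_r}\bigl(\eta(v)|v_{\bw}|^2-\eta(h)|h_{\bw}|^2\bigr)dA\geq0,
\end{equation}
because $v$, extended by $h$, belongs to $\A_\beta$. First take for $v$ the radial retraction of $h$ onto $\overline\D_s$. On $\{|h|>s\}$ this removes the radial part $\eta(h)|\nabla|h||^2$ of the Dirichlet density and does not increase the angular part. So \eqref{local-min} forces $\nabla(|h|-s)_+=0$, and $|h|\leq s$ in $\D_r$. Now \eqref{local-min} and \ref{F-morrey} show that $h$ is harmonic in $\D_r$, and we let $r\to1$.

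\emph{Uniqueness.} Two minimisers $h_1,h_2$ are harmonic, and $\log\cosh$ is convex and increasing on $[0,\infty)$. By \ref{F-convex} the function $\delta(h_1,h_2)\geq0$ is subharmonic, so its mean over $\partial\D_r$ is nondecreasing in $r$. It is $dA_\eta$-integrable by Lemma~\ref{close}, while every annulus $r<|w|<1$ has infinite hyperbolic area. Hence it vanishes identically.
\end{proof}

\section{The minimiser is a quasiconformal diffeomorphism}\label{qc}
Let $h$ be the minimiser of Proposition~\ref{exists}, and put
\[
 \mu=\mu_h,\qquad\lambda=\eta(h)|h_w|^2,\qquad\HH=\lambda/\eta .
\]

\subsection{Behaviour near the circle}
Renormalisation by disk automorphisms also appears in \cite[Corollary 3.6]{MY}, once quasiconformality is known. Lemma~\ref{close} allows us to use it at the outset.

\begin{lemma}[The minimiser is asymptotically isometric]\label{infinity}
As $|w|\to1$,
\[
 d(h(w),g(w))\to0,\qquad\HH(w)\to1,\qquad\mu(w)\to0 .
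\]
\end{lemma}
\begin{proof}
Let $|w_j|\to1$. It is enough to prove the three limits along a subsequence. Choose disk automorphisms with $\phi_j(0)=w_j$ and $\psi_j(g(w_j))=0$, and set $g_j=\psi_j\circ g\circ\phi_j$ and $h_j=\psi_j\circ h\circ\phi_j$. For fixed $r<1$ the disks $\phi_j(\D_r)$ leave every compact set. By M\"obius invariance and Lemma~\ref{close},
\begin{equation}\label{tails}
 \int_{\D_r}\Bigl(\eta(g_j)|(g_j)_{\bw}|^2+\delta(g_j,h_j)\,\eta\Bigr)dA
 =\int_{\phi_j(\D_r)}\Bigl(\eta(g)|g_{\bw}|^2+\delta(g,h)\,\eta\Bigr)dA\longrightarrow0 .
\end{equation}
By \ref{F-qc}, a subsequence of the $g_j$ converges uniformly to a homeomorphism of the disk fixing $0$. This limit is holomorphic by \eqref{tails}, so it is a rotation. After adjusting the $\psi_j$ it is the identity.

For every $\epsilon>0$ we have $d\leq\epsilon+C_\epsilon\delta$ by \eqref{diastasis}. So \eqref{tails} also shows that $d(h_j,\id)\to0$ in $L^1_{\mathrm{loc}}$. These functions are nonnegative and subharmonic, and the mean value inequality makes the convergence locally uniform. By \ref{F-convex}, $h_j\to\id$ smoothly on compact sets. The three limits follow, since
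\[
 d(h(w_j),g(w_j))=d(h_j(0),0),\quad
 \HH(w_j)=\eta(h_j(0))|(h_j)_w(0)|^2,\quad
 |\mu(w_j)|=|\mu_{h_j}(0)| .\qedhere
\]
\end{proof}

As $|h-g|\leq d(h,g)$, the map $h$ extends continuously to $\overline\D$ with boundary values $\beta$. It therefore has degree one, and in particular
\begin{equation}\label{degree}
 \text{if $z\in\D$ and $J_h>0$ on $h^{-1}(z)$, then $h^{-1}(z)$ is a single point.}
\end{equation}

\subsection{Counting zeros}
\begin{lemma}[The holomorphic derivative does not vanish]\label{zeros}
We have $h_w\neq0$ throughout $\D$.
\end{lemma}
\begin{proof}
By Lemma~\ref{infinity} there is $r<1$ such that $J_h>0$ and $h\neq0$ on $r\leq|w|<1$. Fix $s$ with $\max_{\overline\D_r}|h|<s<1$. By \eqref{degree}, $\gamma(t)=h^{-1}(se^{it})$ is a smooth regular Jordan curve in this annulus. Since $\beta$ has degree one, $h$ preserves the winding number about $0$ of loops in the annulus. Thus $\gamma$ is positively oriented and encloses $\overline\D_r$. Along $\gamma$,
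\[
 ise^{it}=h_w\cdot\gamma'\cdot\bigl(1+\mu\,\overline{\gamma'}/\gamma'\bigr).
\]
The left side has winding number one about $0$. So does $\gamma'$, by the theorem of turning tangents. The last factor has positive real part. Hence $h_w$ has winding number zero along $\gamma$.

Choose a smooth function $\alpha$ on $\D$ with $\alpha_{\bw}=2\bar hh_{\bw}/(1-|h|^2)$. By \eqref{harmonic}, $e^\alpha h_w$ is holomorphic, and by the argument principle it has no zeros inside $\gamma$. At all other points $J_h>0$, so $h_w\neq0$ there too.
\end{proof}

\subsection{Level sets of the dilatation}
\begin{proposition}[Energy bounds dilatation]\label{level}
The number $k=\sup_\D|\mu|$ is less than $1$, and
\[
 \E_2(h)\geq\frac\pi4\log\frac1{1-k^2}.
\]
\end{proposition}
\begin{proof}
By Lemmas~\ref{infinity} and~\ref{zeros}, the function $u=|\mu|^2=|\Phi|^2/\lambda^2$ is smooth in $\D$ and tends to zero at the circle. We may assume $k>0$. By \ref{F-bochner},
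\begin{equation}\label{logu}
 \Delta\log u=-16\lambda(1-u)\qquad\text{on }\{u>0\}.
\end{equation}
Almost every $t\in(0,k^2)$ is a regular value of $u$. For such $t$ the set $\{u>t\}$ is nonempty, relatively compact and smoothly bounded. Write $a(t)=\int_{\{u>t\}}\lambda\,dA$. Integrating \eqref{logu} over this set gives
\begin{equation}\label{flux}
 0<\int_{\{u=t\}}|\nabla u|\,ds=16t\int_{\{u>t\}}\lambda(1-u)\,dA\leq16t(1-t)\,a(t).
\end{equation}
Hence $t<1$, and so $k\leq1$. By \ref{F-bochner}, $\log\lambda$ is therefore subharmonic. Now \ref{F-iso}, the Cauchy--Schwarz inequality and \eqref{flux} give
\[
 4\pi a(t)\leq\Bigl(\int_{\{u=t\}}\sqrt\lambda\,ds\Bigr)^2
 \leq16t(1-t)\,a(t)\int_{\{u=t\}}\frac{\lambda\,ds}{|\nabla u|}.
\]
Cancel $a(t)$ and apply the coarea formula:
\[
 \E_2(h)=\int_\D\lambda u\,dA
 \geq\int_0^{k^2}t\int_{\{u=t\}}\frac{\lambda\,ds}{|\nabla u|}\,dt
 \geq\frac\pi4\int_0^{k^2}\frac{dt}{1-t}.
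\]
The energy is finite, so $k<1$, and the stated inequality follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}
\begin{proof}
Proposition~\ref{exists} provides the unique minimiser $h_\beta=h$ in $\A_\beta$. It is harmonic, hence real analytic. By Lemma~\ref{infinity} it is continuous on $\overline\D$ with boundary values $\beta$, and $\mu\to0$ at the circle. Lemma~\ref{zeros} and Proposition~\ref{level} give $J_h=|h_w|^2(1-|\mu|^2)>0$ everywhere. By \eqref{degree}, $h$ is a diffeomorphism of $\D$ and a homeomorphism of $\overline\D$. Thus it lies in $\mathcal M_\beta\subset\A_\beta$ and is the only minimiser there. Finally $\E_2(h)\leq\E_2(g)=E_0$ and $K(h)\leq4/(1-k^2)$, so Proposition~\ref{level} yields \eqref{main-bound}.
\end{proof}

The Hopf differential estimate of \cite[Theorem D]{MY} follows, with a constant that is linear in the energy.

\begin{corollary}[The Hopf differential]\label{hopf}
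Put $E=\E_2(h_\beta)$, $B=\sup_\D\HH$ and $\|\Phi\|^2=\int_\D|\Phi|^2\eta^{-1}dA$. Then
\[
 1\leq\HH\leq B\leq1+\frac{3E}\pi,\qquad E\leq\|\Phi\|^2\leq BE .
\]
\end{corollary}
\begin{proof}
We have $\HH\to1$ at the circle, and $\Delta\log\HH=8\eta\,(\HH(1-|\mu|^2)-1)$ by \ref{F-bochner}. At an interior minimum this gives $\HH\geq1$, so $\HH\geq1$ everywhere. The bounds for $\|\Phi\|^2$ follow from $|\Phi|^2/\eta=\HH\lambda|\mu|^2$. If $B>1$, it is attained at an interior point, which we move to $0$. There $B(1-|\mu|^2)\leq1$. Since $|\Phi|^2$ is subharmonic and $\int_\D\eta^{-1}dA=\pi/3$,
\[
 B(B-1)\leq B^2|\mu(0)|^2=|\Phi(0)|^2\leq\frac3\pi\|\Phi\|^2\leq\frac3\pi BE .\qedhere
\]
\end{proof}

\section{The Schoen conjecture}\label{schoen}
We follow the scheme of \cite{Markovic,MY}: approximate the boundary map, bound the harmonic extensions in terms of $K$ alone, and pass to the limit. Write $[q](r)$ for the mean of a function $q$ over $\partial\D_r$.

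If $g$ is a $K$-quasiconformal self-map of $\D$ with $g(0)=0$, Mori's theorem \cite{Mori} gives
\begin{equation}\label{mori}
 (|w-w'|/16)^K\leq|g(w)-g(w')|\leq16|w-w'|^{1/K}\qquad(w,w'\in\overline\D).
\end{equation}
Taking $w'$ on the circle, we obtain
\begin{equation}\label{mori-two}
 1-|g(w)|^2\leq32(1-|w|)^{1/K},\qquad \dhyp(0,g(w))\leq K\log\frac{32}{1-|w|}.
\end{equation}

\subsection{Displacement from a half-plane}
The averaging of a Busemann function in \eqref{drift} below is taken from \cite[Lemma 4.1]{MY}, and expresses the stability condition of \cite{RS}.

\begin{proposition}[Uniform displacement]\label{displacement}
Let $h:\D\to\D$ be harmonic and let $g$ be a $K$-quasiconformal self-map of $\D$. If $\dhyp(h,g)$ attains its maximum $S$, then $S\leq29K^3$.
\end{proposition}
\begin{proof}
Put $L=14K^3$ and $T=L+1$, and suppose that $S\geq T+L$. Normalise so that the maximum is attained at $0$, with $g(0)=0$ and $h(0)>0$. Let $r=1-e^{-10K^2}$. By \eqref{mori-two}, $\dhyp(0,g)\leq L$ on $\partial\D_r$.

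Let $b(z)=\log\bigl(|1-z|^2/(1-|z|^2)\bigr)$. The function $\log|w-g^{-1}(1)|$ has mean zero on $\partial\D_r$. So \eqref{mori} and \eqref{mori-two} give
\begin{equation}\label{drift}
 [b\circ g](r)\geq10K-2K\log16-\log32>\tfrac34 .
\end{equation}

Consider the geodesic meeting $(0,1)$ orthogonally at $\dhyp$-distance $T$ from $0$. Let $\sigma$ be the signed $\dhyp$-distance to it, with $\sigma(0)=-T$. Explicitly,
\[
 -2\sinh\sigma(z)=e^{T+b(z)}-e^{-T+b(-z)}.
\]
If $\dhyp(0,z)\leq L$, then $|b(\pm z)|\leq L$, and hence $e^{-\sigma(z)}\geq(1-e^{-2})e^{T+b(z)}$. Together with the fact that $\sigma$ is $1$-Lipschitz, this shows that
\[
 -T-L\leq\sigma\circ g\leq-T-b\circ g+\tfrac14\qquad\text{on }\partial\D_r .
\]
On this circle $\sigma\circ g+S$ is nonnegative and at least $\sigma\circ h$, so it dominates $\sigma_+\circ h$. But $\sigma_+=\max\{\sigma,0\}$ is the distance to a half-plane. It is convex, so its composition with the harmonic map $h$ is subharmonic. By \eqref{drift},
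\[
 S-T=\sigma_+(h(0))\leq[\sigma\circ g](r)+S\leq S-T-\tfrac12 .
\]
This contradiction shows that $S<T+L\leq29K^3$.
\end{proof}

\subsection{From displacement to dilatation}
That bounded energy density implies quasiconformality goes back to Wan \cite{Wan}. The following quantitative version adapts \cite[Corollary 3.5]{MY}, with circular means in place of the heat semigroup.

\begin{proposition}[A bound independent of the energy]\label{uniform}
If $\beta$ has a $K$-quasiconformal barrier $g$, then $h=h_\beta$ satisfies $\dhyp(h,g)\leq29K^3$ and $K(h)\leq\exp(10^4K^6)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{infinity} the displacement attains its maximum, so Proposition~\ref{displacement} gives the first bound. For the second we use three times the identity
\begin{equation}\label{means}
 (s[q]')'=s[\Delta q].
\end{equation}
Move any given point to $0$ and arrange that $g(0)=0$. By \eqref{mori-two}, $q=d(0,h)^2$ is at most $(17K^3)^2$ on $\overline\D_{1/2}$. The Hessian of $d(0,\cdot)^2$ is at least twice the metric, so $\Delta q\geq2\eta(h)|\nabla h|^2\geq4\lambda$. As $\lambda$ is subharmonic, \eqref{means} gives $[q](\frac12)\geq\lambda(0)/4$. The point was arbitrary, so with Corollary~\ref{hopf} we have
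\[
 1\leq\HH\leq M:=(34K^3)^2\qquad\text{in }\D .
\]
Choose $\rho\in(0,1)$ with $\eta(\rho)=eM$. Then $\lambda\leq\Lambda:=eM^2$ in $\D_\rho$. The function $v=1-|\mu|^2$ satisfies $\Delta v\leq16\Lambda v$ there. This follows from \eqref{logu} where $\mu\neq0$, and at a zero of $\mu$ the function $v$ is maximal. Comparison in \eqref{means} with the Bessel function $I_0(4\sqrt\Lambda\,s)$ gives $[v](s)\leq e^{4\sqrt\Lambda}v(0)$ for $s\leq\rho$. Since $\Delta\log\lambda=8\lambda v$, a last use of \eqref{means} gives
\[
 1\leq[\log\lambda](\rho)-\log\lambda(0)\leq2\Lambda e^{4\sqrt\Lambda}\,v(0).
\]
Thus $K_h(0)\leq4/v(0)\leq8\Lambda e^{4\sqrt\Lambda}\leq e^{5\sqrt\Lambda}\leq\exp(10^4K^6)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-B}}
\begin{proof}
Assume $g(0)=0$ and put $f=g^{-1}$. Let $f_j$ be the quasiconformal self-map of $\D$ which agrees with $f$ at $0$ and $1$, and whose coefficient is $\mu_f$ in $\D_{1-1/j}$ and zero elsewhere. The maps $g_j=f_j^{-1}$ are $K$-quasiconformal barriers for their own boundary values. They converge uniformly to $g$, because $\mu_{f_j}\to\mu_f$ almost everywhere \cite{LV}.

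The corresponding minimisers satisfy the bounds of Proposition~\ref{uniform}. By \ref{F-convex} and \ref{F-qc}, a subsequence converges uniformly, and smoothly on compact sets, to a quasiconformal harmonic extension $h$ of $\beta$ with the same bounds. The inequality $\HH\geq1$ passes to the limit, so $J_h>0$.

Li and Tam \cite{LiTam} proved that quasiconformal harmonic self-maps of $\D$ with equal boundary values coincide. This gives uniqueness. It also shows that the maps $h_{\beta_j}$ in the last assertion are the extensions just constructed for the $\beta_j$, so they are uniformly quasiconformal. By \ref{F-qc} and \ref{F-convex} they form a precompact sequence, and by uniqueness its only limit is $h$.
\end{proof}

\section{Integrable distortion and boundary values}\label{classes}
This section is independent of the preceding ones. Let $F$ be as in Theorem~\ref{thm-C}. Finite distortion means that $F\in W^{1,1}_{\mathrm{loc}}$, $J_F\geq0$, and $DF=0$ almost everywhere on $\{J_F=0\}$, where we set $\mu_F=0$. Put $\beta=F^{-1}|_\Sone$. The Douady--Earle extension $z=G(w)$ of $\beta$ is defined by
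\begin{equation}\label{barycentre}
 \int_\Sone\frac{\beta(\zeta)-z}{1-\bar z\beta(\zeta)}\,\frac{1-|w|^2}{|\zeta-w|^2}\,|d\zeta|=0 .
\end{equation}
It is a homeomorphism of $\overline\D$ and a diffeomorphism of $\D$, and it is natural under composition with disk automorphisms on either side \cite{DE}.

\subsection{A pointwise estimate}
We use the invariant averages introduced in \cite[Appendix A]{MY},
\[
 \varepsilon(z)=\int_\D\kappa(z,\zeta)\bigl(K_F(\zeta)-1\bigr)\,dA_\eta(\zeta),
 \qquad\kappa(z,\zeta)=\frac1{\pi\cosh^4d(z,\zeta)} .
\]
As observed there, they satisfy
\begin{equation}\label{averages}
 \varepsilon\in L^p(dA_\eta)\cap L^\infty,\qquad\varepsilon(z)\to0\quad\text{as }|z|\to1 .
\end{equation}
Indeed, splitting according to whether $|\mu_F|\leq\frac12$, we see from \eqref{p-energy} that $K_F-1\in L^p(dA_\eta)+L^1(dA_\eta)$. The kernel is symmetric, bounded and of mass one, so it maps both summands into $L^p\cap L^\infty$. The decay holds for compactly supported data, and follows in general by approximation.

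The next lemma is a variant of Cui's estimate \cite{Cui}. That estimate concerns quasiconformal $F$ and involves a quadratic mean of $\mu_F$, while the mean here is linear.

\begin{lemma}[Dilatation of the barycentric extension]\label{cui}
We have $|\mu_{G^{-1}}|\leq4\varepsilon$ in $\D$.
\end{lemma}
\begin{proof}
By naturality we may work at $z=0$ and assume $G(0)=0$. Write $\varepsilon=\varepsilon(0)$, so that $\int_\D K_F\,dA=\pi(1+\varepsilon)$. We may assume $\varepsilon\leq\frac14$. The inverse of a finite-distortion homeomorphism with $K_F\in L^1(\D)$ lies in $W^{1,2}(\D)$ and satisfies $\int|DF^{-1}|_{\mathrm{op}}^2\,dA\leq\int K_F\,dA$ \cite{HK,HKO}.

Let $\beta=\sum_{n\in\mathbb Z}c_n\zeta^n$, and put
\[
 N=\sum_{n\geq1}n|c_{-n}|^2,\qquad P=\sum_{n\geq1}nc_nc_{-n},\qquad m=2\sum_{n\geq1}c_nc_{-n}.
\]
Equation \eqref{barycentre} gives $c_0=0$, so $m$ is the mean of $\beta^2$. We have $\sum_{n\in\mathbb Z}|c_n|^2=1$. Also $\sum_{n\in\mathbb Z}n|c_n|^2=1$, since by the Rad\'o--Kneser--Choquet theorem the Poisson extension of $\beta$ maps $\D$ diffeomorphically onto a disk of area $\pi$. Subtracting these identities,
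\begin{equation}\label{fourier}
 \sum_{n\geq2}n|c_n|^2\leq2\sum_{n\geq2}(n-1)|c_n|^2=2\sum_{n\geq1}(n+1)|c_{-n}|^2\leq4N,
 \qquad |c_1|^2\geq1-3N .
\end{equation}
The Poisson extension of $\re(e^{i\theta}\beta)$ has Dirichlet integral $\pi\bigl(1+2N+2\re(e^{2i\theta}P)\bigr)$. That of $\re(e^{i\theta}F^{-1})$ is at most $\pi(1+\varepsilon)$. Dirichlet's principle, for the best choice of $\theta$, gives
\[
 2N+2|P|\leq\varepsilon .
\]
Both $c_1c_{-1}$ and $m/2$ differ from $P$ by at most $\sum_{n\geq2}n|c_nc_{-n}|$, which is at most $2N$ by \eqref{fourier}. So both have modulus at most $\varepsilon$. As $|c_1|^2\geq\frac12$, it follows that $|m|\leq2\varepsilon$ and $|c_{-1}/c_1|\leq2\varepsilon$. Differentiating \eqref{barycentre} at $w=z=0$ gives
\[
 dz-m\,d\bar z=c_1\,dw+c_{-1}\,d\bw ,
\]
and therefore $|\mu_{G^{-1}}(0)|\leq|m|+|c_{-1}/c_1|\leq4\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-C}}
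\begin{proof}
The diffeomorphism $G^{-1}$ extends $F|_\Sone$, and its Beltrami coefficient is continuous with modulus less than $1$. By Lemma~\ref{cui} and \eqref{averages}, this coefficient lies in $L^p(dA_\eta)$ and tends to zero at the circle. Its supremum norm is therefore less than $1$, so $G^{-1}$ is quasiconformal.
\end{proof}

\end{document}
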